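\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\D}{\Delta}
\newcommand{\F}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\NN}{\mathbb N}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ba}{\mathbf a}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title[Powers of Stanley-Reisner ideals]{A short proof of the Terai-Trung theorems on powers of Stanley-Reisner ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Terai and Trung characterized matroids by the Cohen-Macaulayness of one symbolic power $I_\D^{(m)}$ with $m\ge 3$, and complete intersections by that of one ordinary power $I_\D^m$. We give a short proof of both theorems, including their versions for Serre's condition $(S_2)$ and for quasi-Buchsbaum rings. For a matroid, an explicit filtration of $S/I_\D^{(m)}$ has factors which are free over polynomial rings. The converse follows from the first connecting map of a Mayer-Vietoris sequence. Polarization, Alexander duality and simplicial homology are not used.
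\end{abstract}

\maketitle

\section{Introduction}

This article is about the Cohen-Macaulay property of a fixed power of a squarefree monomial ideal. We write the ideal as the Stanley-Reisner ideal $I_\D$ of a simplicial complex $\D$, in a polynomial ring $S$ over an arbitrary field. Our aim is a direct proof of the criteria which decide, for each $m\ge 3$, whether $S/I_\D^{(m)}$ and $S/I_\D^m$ are Cohen-Macaulay.
\smallskip

By a theorem of Cowsik and Nori \cite{CN}, the complexes with $S/I_\D^m$ Cohen-Macaulay for all $m$ are the complete intersections. Minh and Trung \cite{MT2} and Varbaro \cite{Va} showed that matroids play the same role for symbolic powers. Terai and Trung \cite[Theorems 1.1 and 1.2]{TT} then found that one exponent and a much weaker property are enough.

\begin{Theorem}[Terai-Trung]\label{Sym}
For a simplicial complex $\D$ of dimension at least $2$, the following are equivalent:\par
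{\rm (i)} $S/I_\D^{(m)}$ is Cohen-Macaulay for all $m\ge 1$.\par
{\rm (ii)} $S/I_\D^{(m)}$ is Cohen-Macaulay for at least one $m\ge 3$.\par
{\rm (iii)} $S/I_\D^{(m)}$ has the property $(S_2)$ for at least one $m\ge 3$.\par
{\rm (iv)} $S/I_\D^{(m)}$ is quasi-Buchsbaum for at least one $m\ge 3$.\par
{\rm (v)} $\D$ is a matroid.
\end{Theorem}

\begin{Theorem}[Terai-Trung]\label{Ord}
For a simplicial complex $\D$ of dimension at least $2$, the following are equivalent:\par
{\rm (i)} $S/I_\D^{m}$ is Cohen-Macaulay for all $m\ge 1$.\par
{\rm (ii)} $S/I_\D^{m}$ is Cohen-Macaulay for at least one $m\ge 3$.\par
{\rm (iii)} $S/I_\D^{m}$ has the property $(S_2)$ for at least one $m\ge 3$.\par
{\rm (iv)} $S/I_\D^{m}$ is quasi-Buchsbaum for at least one $m\ge 3$.\par
{\rm (v)} $\D$ is a complete intersection.
\end{Theorem}

Cohen-Macaulay rings are Buchsbaum and Buchsbaum rings are quasi-Buchsbaum \cite{SV}. Hence both theorems also hold with ``Buchsbaum'' in (iv).
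\smallskip

The proof in \cite{TT} is an induction over links. It uses Takayama's formula for local cohomology \cite{Ta}, the case of graphs \cite{MT1}, and local-to-global theorems for matroids and for complete intersections, the latter from \cite{TY}. The implication (v)$\Rightarrow$(i) of Theorem \ref{Sym} is quoted from \cite{MT2,Va}, where it rests on Takayama's formula and linear programming, or on blowup algebras.

Simpler arguments were found later. Bandari and Soleyman Jahan \cite{BS} obtained (v)$\Rightarrow$(i) by polarizing $I_\D^{(m)}$ and showing that the Alexander dual of the polarization has linear quotients. Lyle and Mantero \cite{LM} proved the equivalence of (i), (ii), (iii) and (v) in both theorems by means of polarization, duality, vertex decomposability and Hochster-Huneke graphs. H\`a and Minh \cite{HM1,HM2} proved analogues for the modules $I_\D^{(r)}/I_\D^{(m)}$ and $I_\D^r/I_\D^m$, using a relative form of Takayama's formula together with \cite{MT2,Va,TY}.
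\smallskip

The proof given here works with the monomials of $S$ itself and quotes no result on powers of Stanley-Reisner ideals. It needs only the definition of a matroid and textbook facts on depth and local cohomology.

The main new ingredient is the proof of (v)$\Rightarrow$(i) in Theorem \ref{Sym}. A monomial $x^\ba$ lies in $I_\D^{(m)}$ exactly when $\min_F\sum_{j\notin F}a_j\ge m$, where $F$ runs over the facets. We replace $a_j$ by $a_j+2^{-j}$, so that a single facet attains the minimum, and we filter $S$ by the value of this minimum. For a matroid, each factor is free over a polynomial ring in $\dim\D+1$ variables (Proposition \ref{filtration}).

For the converse, a failure of the matroid axiom gives a monomial whose support in $\operatorname{Spec} S/I_\D^{(m)}$ consists of two pieces meeting in codimension at least two. This monomial, and the maximal choice of the face on which it depends, appear in the work of H\`a and Minh \cite[Lemma 3.3 and Section 4]{HM2}. In place of Takayama's formula we use the Mayer-Vietoris argument familiar from Hartshorne's connectedness theorem \cite{Ha}. It produces a specific cohomology class and monomials which do not annihilate it, so it serves for (iii) and (iv) at once. Theorem \ref{Ord} then follows from Theorem \ref{Sym} by counting the degree of one monomial.
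\smallskip

Section 2 contains the combinatorial lemmas. Theorem \ref{Sym} is proved in Section 3 and Theorem \ref{Ord} in Section 4.

\section{Exchanges and matroids}

Let $K$ be a field, $S=K[x_1,\dots,x_n]$ and $\mm=(x_1,\dots,x_n)$. For $F\subseteq[n]=\{1,\dots,n\}$ put $\overline F=[n]\setminus F$, $x_F=\prod_{i\in F}x_i$ and $P_F=(x_i\mid i\in F)$. We abbreviate $F\cup\{i\}$ and $F\setminus\{i\}$ to $F+i$ and $F-i$. If $\D$ is a simplicial complex on $[n]$ with set of facets $\F(\D)$, then
\[
I_\D=(x_F\mid F\notin\D)=\bigcap_{F\in\F(\D)}P_{\overline F},
\qquad
I_\D^{(m)}=\bigcap_{F\in\F(\D)}P_{\overline F}^m .
\]

The complex $\D$ is a \emph{complete intersection} if its minimal nonfaces are pairwise disjoint, that is, if $I_\D$ is generated by a regular sequence. It is a \emph{matroid} if for all faces $G,H$ with $|G|<|H|$ there is $j\in H\setminus G$ with $G+j\in\D$. We call this step \emph{augmenting $G$ from $H$}. In particular, all facets of a matroid have the same size.
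\smallskip

The first lemma is the classical test for a basis of maximal weight.

\begin{Lemma}\label{greedy}
Let the vertices of a matroid $\D$ carry distinct real weights $\omega_1,\dots,\omega_n$. A facet $F$ has maximal total weight among the facets if and only if $\omega_i>\omega_j$ whenever $i\in F$, $j\notin F$ and $F-i+j\in\D$.
\end{Lemma}

\begin{proof}
A facet of maximal weight clearly satisfies the condition, so it is enough to show that two different facets $F,G$ cannot both satisfy it. Let $i$ be the lightest vertex of their symmetric difference, say $i\in F\setminus G$. Augmenting $F-i$ from $G$ gives $j\in G\setminus F$ with $F-i+j\in\D$. Since $\omega_j>\omega_i$, the condition fails for $F$.
\end{proof}

An \emph{obstruction at $F$} is a tuple $(F;u;v,w)$, where $u,v,w$ are distinct vertices outside the face $F$, such that
\[
F+u,\ F+v+w\in\D
\qquad\text{and}\qquad
F+u+v,\ F+u+w\notin\D .
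\]
The next lemma is also well known \cite[Theorem 39.1]{Sch}.

\begin{Lemma}\label{axiom}
A complex without obstructions is a matroid.
\end{Lemma}

\begin{proof}
Let $G,H$ be faces with $|G|<|H|$. We show by induction on $|G\setminus H|$ that $G$ can be augmented from $H$. This is clear if $G\subseteq H$. Otherwise take $u\in G\setminus H$ and put $F=G-u$. Two applications of the induction hypothesis give distinct $v,w\in H\setminus G$ with $F+v+w\in\D$. As $(F;u;v,w)$ is not an obstruction, $G+v$ or $G+w$ is a face.
\end{proof}

The following observation is needed only for the quasi-Buchsbaum property. It is a variant of the last step in the proof of \cite[Theorem 2.7]{TT}.

\begin{Lemma}\label{disjoint}
Let $\D$ be pure with $\dim\D\ge2$, and assume that it has no obstruction at a nonempty face. If $(\emptyset;u;v,w)$ is an obstruction, then every facet containing $u$ is disjoint from every facet containing $v$.
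\end{Lemma}

\begin{proof}
Otherwise the nonadjacent vertices $u,v$ have a common neighbor $t$. Extend $\{v,w\}$ to a two-dimensional face $\{v,w,z\}$. Since $(\{z\};u;v,w)$ is not an obstruction, $\{u,z\}\notin\D$. Thus $u$ is adjacent to none of $v,w,z$, and $t$ differs from all three. Since $(\{v\};t;w,z)$ is not an obstruction, $\{t,v,y\}\in\D$ for some $y\in\{w,z\}$. But then $(\{t\};u;v,y)$ is an obstruction.
\end{proof}

For ordinary powers we use a standard exchange argument for circuits.

\begin{Lemma}\label{three}
If a matroid $\D$ is not a complete intersection, then it has three distinct facets of the form $E+u$, $E+v$, $E+w$.
\end{Lemma}

\begin{proof}
Let $C\ne D$ be minimal nonfaces with a common vertex $u$. Choose $v\in C\setminus D$ and a facet $F\supseteq C-v$, and put $E=F-u$. For $N\in\{C,D\}$, augment $N-u$ from $F$ until it becomes a facet $G$. Then $G\subseteq N\cup F$, and $u\notin G$ because $N\notin\D$. Augmenting $E$ from $G$ therefore gives a facet $E+j$ with $j\in N\setminus F$. For $N=C$ we must have $j=v$. For $N=D$ we get a vertex $j=w$ different from $u$ and $v$.
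\end{proof}

\section{Cohen-Macaulayness of symbolic powers}

We begin with the theorem of Minh-Trung and Varbaro.

\begin{Proposition}\label{filtration}
If $\D$ is a matroid, then $S/I_\D^{(m)}$ is Cohen-Macaulay for all $m\ge1$.
\end{Proposition}

\begin{proof}
For $\ba\in\NN^n$ put
\[
\varphi_F(\ba)=\sum_{j\notin F}(a_j+2^{-j}),
\qquad
\varphi(\ba)=\min_{F\in\F(\D)}\varphi_F(\ba).
\]
The integer part of $\varphi_F(\ba)$ is $\sum_{j\notin F}a_j$, and the binary digits of its fractional part determine $F$. Since $\varphi$ is nondecreasing in each coordinate, the monomials $x^\ba$ with $\varphi(\ba)\ge t$ span an ideal $J_t$. The values of $\varphi$ are multiples of $\varepsilon=2^{-n}$, and
\[
S=J_0\supseteq J_\varepsilon\supseteq J_{2\varepsilon}\supseteq\dots\supseteq J_m=I_\D^{(m)} .
\]
By the depth lemma, it suffices to show that every nonzero factor $M=J_t/J_{t+\varepsilon}$ has depth $\dim\D+1=\dim S/I_\D^{(m)}$.

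The monomials $x^\ba$ with $\varphi(\ba)=t$ form a $K$-basis of $M$. Let $F$ be the facet determined by the fractional part of $t$. Then $\varphi(\ba)=t$ means that $\varphi_F(\ba)=t$ and that $F$ has maximal weight for the distinct weights $\omega_i=a_i+2^{-i}$. By Lemma \ref{greedy}, this amounts to the conditions
\begin{gather}
\sum_{j\notin F}a_j=\lfloor t\rfloor, \label{outside}\\
a_i+2^{-i}>a_j+2^{-j}\quad\text{whenever } i\in F,\ j\notin F,\ F-i+j\in\D. \label{inside}
\end{gather}
By \eqref{outside}, the variables $x_j$ with $j\notin F$ annihilate $M$. So $M$ is a module over $T=S/P_{\overline F}=K[x_i\mid i\in F]$. Fix one of the finitely many solutions $(a_j)_{j\notin F}$ of \eqref{outside}. Then \eqref{inside} is just a separate lower bound on each $a_i$ with $i\in F$. The corresponding basis elements are therefore the products of one monomial with all monomials of $T$. Hence $M$ is a free $T$-module of finite rank, and $\depth M=|F|=\dim\D+1$.
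\end{proof}

\begin{Example}
Let $\D$ consist of three isolated vertices and let $m=2$. The nonzero factors, in order, are $K[x_1]$, $x_2K[x_2]$, $x_3K[x_3]$ and
\begin{gather*}
x_1x_2K[x_1]\oplus x_1x_3K[x_1],\qquad
x_1x_2^2K[x_2]\oplus x_2x_3K[x_2],\\
x_1x_3^2K[x_3]\oplus x_2x_3^2K[x_3].
\end{gather*}
\end{Example}

For $m=1$ the filtration corresponds to the lexicographic shelling of a matroid \cite{Bj}. In general it refines to a filtration with factors $S/P_{\overline F}$, $F\in\F(\D)$, which recovers the cleanness theorem of \cite{BS}. The weights $a_i+2^{-i}$ compare exponents first and indices second, as does the order on the polarized variables in \cite{BS,LM}.
\smallskip

We turn to the converse. A Noetherian ring $R$ has the property $(S_2)$ if $\depth R_P\ge\min\{2,\dim R_P\}$ for all primes $P$. A graded quotient $R$ of $S$ is \emph{quasi-Buchsbaum} if $\mm H^i_\mm(R)=0$ for $i<\dim R$. We use that local cohomology commutes with localization, and the following standard facts.

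\begin{itemize}
\item[(A)] For ideals $A,B$ of $S$ and a quotient $R$ of $S$, the Mayer-Vietoris map $\delta\colon H^0_{A\cap B}(R)\to H^1_{A+B}(R)$ has kernel $H^0_A(R)+H^0_B(R)$ \cite[3.2.3]{BrS}.
\item[(B)] If $R$ has the property $(S_2)$, then a prime $P$ of $R$ of height at least $2$ has grade at least $2$, so that $H^1_P(R)=0$ \cite[1.2.10]{BH}, \cite[6.2.7]{BrS}.
\item[(C)] If $R$ is quasi-Buchsbaum, or more generally if $H^i_\mm(R)$ has finite length for $i<\dim R$, then $R$ is equidimensional and $R[x_j^{-1}]$ is Cohen-Macaulay for every $j$ \cite{CST}.
\end{itemize}

Fix $m$ and put $R=S/I_\D^{(m)}$. For a monomial $f=x^\ba$ let
\[
\F_f=\{G\in\F(\D)\mid f\notin P_{\overline G}^m\}
=\Big\{G\in\F(\D)\ \Big|\ \sum_{j\notin G}a_j<m\Big\}.
\]
These are the facets of the degree complex used in \cite{MT2}.

\begin{Lemma}\label{class}
Assume that $\F_f$ is the disjoint union of nonempty sets $\cA$ and $\cB$, and that there is a face $F$ with $G\cap H=F$ for all $G\in\cA$ and $H\in\cB$. Then there is $\xi\in H^1_{P_{\overline F}}(R)$ such that $g\xi\ne0$ for every monomial $g$ with $\F_{fg}=\F_f$.
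\end{Lemma}

\begin{proof}
Put $A=\bigcap_{G\in\cA}P_{\overline G}$ and $B=\bigcap_{H\in\cB}P_{\overline H}$. Both ideals lie in $P_{\overline F}$. A vertex outside $F$ avoids all members of $\cA$ or all members of $\cB$, so $A+B=P_{\overline F}$. Moreover $(A\cap B)^mf\subseteq I_\D^{(m)}$, so we can define $\xi=\delta(f)$.

Suppose that $\F_{fg}=\F_f$ and $g\xi=0$. By (A), the monomial $fg$ lies in the sum of the monomial ideals $I_\D^{(m)}:A^\infty$ and $I_\D^{(m)}:B^\infty$. Hence it lies in one of them, say the first. Take $H\in\cB$. Since $P_{\overline H}^m$ is primary and does not contain $fg$, we get $A\subseteq P_{\overline H}$. Thus $H\subseteq G$ for some $G\in\cA$, which is impossible for distinct facets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Sym}]
Proposition \ref{filtration} gives (v)$\Rightarrow$(i). Clearly (i) implies (ii), and (ii) implies (iii) and (iv).

(iii)$\Rightarrow$(v). Let $m\ge3$ and suppose that $\D$ is not a matroid. By Lemma \ref{axiom} there is an obstruction $(F;u;v,w)$. Choose one with $|F|$ maximal and put
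\[
f=x_F^m\,x_u^{m-1}x_vx_w .
\]
Since $m\ge3$, we have $\F_f=\cA\cup\cB$, where $\cA$ consists of the facets containing $F+u$ and $\cB$ of those containing $F+v+w$. Both sets are nonempty. If $G\in\cA$ and $H\in\cB$, then $v,w\notin G$ and $u\notin H$. Hence $G\neq H$, and $(G\cap H;u;v,w)$ is again an obstruction. By maximality, $G\cap H=F$.

Lemma \ref{class} applies with $g$ any power of $x_F$, so $H^1_{P_{\overline F}}(R[x_F^{-1}])\ne0$. The chain of faces $F\subset F+v\subset F+v+w$ shows that $P_{\overline F}$ defines a prime of height at least $2$ in $R[x_F^{-1}]$. By (B), $R[x_F^{-1}]$ does not have the property $(S_2)$, and so neither does $R$.

(iv)$\Rightarrow$(v). Keep the same obstruction and suppose that $R$ is quasi-Buchsbaum. We have just seen that $R[x_F^{-1}]$ is not Cohen-Macaulay. By (C), $F=\emptyset$ and $\D$ is pure. As $|F|$ was maximal, Lemma \ref{disjoint} shows that the facets containing $u$ are disjoint from the facets containing $v$. Put $h=x_u^{m-1}x_v$. Since $m\ge3$, both $\F_h$ and $\F_{hx_v}$ consist of the facets containing $u$ or $v$. Now Lemma \ref{class} gives $x_vH^1_\mm(R)\ne0$, a contradiction because $\dim R>1$.
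\end{proof}

\section{Cohen-Macaulayness of ordinary powers}

To pass to ordinary powers we use the usual monomial that separates the symbolic and ordinary powers of $(xy,xz,yz)$; compare the proof of \cite[Theorem 3.4]{HM2}.

\begin{Lemma}\label{degree}
Let $\D$ be a matroid with $\dim\D\ge1$. If $\mm I_\D^{(m)}\subseteq I_\D^m$ for some $m\ge2$, then $\D$ is a complete intersection.
\end{Lemma}

\begin{proof}
Otherwise take facets $E+u$, $E+v$, $E+w$ as in Lemma \ref{three} and put
\[
f=x_E^m\,x_u^{m-1}x_v^{m-1}x_w .
\]
Every facet misses a vertex of $E$ or two of the vertices $u,v,w$. Hence $f\in I_\D^{(m)}$. Since $\dim\D\ge1$, we can choose $i\in E$. Every nonface contained in $E+u+v+w$ contains two of $u,v,w$. So a product of $m$ monomial generators of $I_\D$ dividing $x_if$ would have degree at least $2m$ in $x_u,x_v,x_w$. But $x_if$ has degree $2m-1$ in these variables. Thus $x_if\notin I_\D^m$, a contradiction.
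\end{proof}

\begin{proof}[Proof of Theorem \ref{Ord}]
If $I_\D$ is generated by a regular sequence, then each $I_\D^k/I_\D^{k+1}$ is free over the Cohen-Macaulay ring $S/I_\D$ \cite[1.1.8]{BH}. This gives (v)$\Rightarrow$(i). Again (i) implies (ii), and (ii) implies (iii) and (iv).

(iii)$\Rightarrow$(v). A ring with the property $(S_2)$ has no embedded primes, so $I_\D^m=I_\D^{(m)}$. Then $\D$ is a matroid by Theorem \ref{Sym}, and a complete intersection by Lemma \ref{degree}.

(iv)$\Rightarrow$(v). By (C), the only possible embedded prime of $I_\D^m$ is $\mm$. Hence $I_\D^{(m)}/I_\D^m=H^0_\mm(S/I_\D^m)$. It follows that $\mm I_\D^{(m)}\subseteq I_\D^m$, that $H^0_\mm(S/I_\D^{(m)})=0$, and that $H^i_\mm(S/I_\D^{(m)})\cong H^i_\mm(S/I_\D^m)$ for $i\ge1$. So $S/I_\D^{(m)}$ is quasi-Buchsbaum, and we conclude again by Theorem \ref{Sym} and Lemma \ref{degree}.
\end{proof}

\begin{Remark}
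The hypothesis $\dim\D\ge2$, rather than $\dim\D\ge1$, entered only through Lemma \ref{disjoint}. Thus conditions (i), (ii), (iii) and (v) of either theorem remain equivalent for $\dim\D=1$, as in \cite[Theorems 3.6 and 4.3]{TT}. Condition (iv) can be added in this case if one requires $m\ge4$; compare \cite[Theorem 4.6]{TT}. Indeed, the monomial $f$ in the proof of Theorem \ref{Sym} then satisfies $\F_{fx_v}=\F_f$. Once $F=\emptyset$ is known, Lemma \ref{class} gives $x_vH^1_\mm(R)\ne0$ directly.
\end{Remark}

\end{document}
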